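\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wa}{\Omega_{\mathrm{a}}}
\newcommand{\ccl}{\chi''_{\mathrm{cl}}}
\newcommand{\En}{{\cal E}}
\newcommand{\Df}{{\cal D}}
\newcommand{\gh}{\hat{g}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Spin resonance in a thermal bath:
crossover law and thresholds for the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive, with error bounds, the absorption spectrum of a large
uniaxial spin weakly coupled to a thermal bath.
From resolved quantum peaks to the smooth classical band, it is the
classical line-shape times a Poisson kernel, controlled by the local
ratio of transition rate to line spacing.
The peaks leave the interior of the band if and only if the damping
$\alpha$ obeys $\alpha S^{3}\to\infty$.
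Convergence over the {\em whole\/} band has a sharp threshold fixed by
the form of the interaction: $\alpha S^{3}\to\infty$ for electron-hole
coupling and $\alpha S^{2}\to\infty$ for bilinear super-Ohmic coupling,
while for phonons it fails however $\alpha$ tends to zero.
\end{abstract}

\maketitle

Classical physics is expected to emerge from quantum mechanics at large
quantum numbers.
Size alone does not bring this about.
A bounded isolated system absorbs at discrete frequencies however large
it is, whereas its classical counterpart can absorb over a continuous
band.
The gaps must be filled by the surroundings \cite{zurek,weiss}.

This raises a quantitative question in the theory of {\em open quantum
systems}: how much coupling is enough?
For Lindblad dynamics in flat phase space, Hern\'andez, Ranard, and
Riedel showed that diffusion much stronger than $\hbar^{4/3}$ ensures
classical evolution well beyond the Ehrenfest time, and that this
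exponent is optimal in the worst case \cite{hrr}.
Their bounds grow with time, so they do not determine stationary
spectra.

Spins offer a natural setting for the spectral problem, with $1/S$ in
the role of $\hbar$.
Garc\'{\i}a-Palacios and Dattagupta \cite{gpd} solved the master
equation of a uniaxial spin numerically, up to $S=100$.
They saw the absorption peaks merge into the classical curve of Gekht
\cite{gekht}, and found that the uniformity of this process depends on
the {\em structure\/} of the spin-bath coupling.
Later work developed their continued-fraction method \cite{gpz},
connected the quantum equations with the Fokker--Planck equation
\cite{zgp,kct}, and analyzed the bottleneck of phonon-induced relaxation
at the barrier top \cite{garanin08}.
The closest analytical result is the spectrum of the nonlinear
oscillator, including its fine structure, obtained by Dykman and
Krivoglaz \cite{dk}; it relies on rates linear in the level number.
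For the spin we know of no formula for the crossover, nor of a proof that
the classical spectrum is reached.

Here we supply both, for the master equation of Ref.~\cite{gpd}.
We obtain the line-shape for every polynomial coupling of the family
considered there, in any longitudinal field.
It holds down to arbitrarily weak damping.
From it we get necessary and sufficient conditions for the classical
limit, the extent of the frequency sector that stays quantal, and the
height of the surviving peaks.
In particular, the non-uniformity observed for phonons never disappears:
in the scaling of Ref.~\cite{gpd} the low-frequency peaks {\em grow\/}
as $S^{2}$.


We begin with the model.
The spin Hamiltonian is ${\cal H}=-DS_{z}^{2}-B_{z}S_{z}$, with $D>0$.
Put $N=S+\frac12$ and label the pair of levels $(m,m+1)$ by
$n=m+\frac12$, so that $n=-N+1,\dots,N-1$.
With $z_{n}=n/N$, the transition frequencies are
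\begin{equation}
\omega_{n}=2Dn+B_{z}=\wa(z_{n}+b),
\end{equation}
where $\wa=2DN$ and $b=B_{z}/\wa$.
The ladder factors are $\langle m+1|S_{+}|m\rangle=Nl_{n}$, with
$l_{n}=(1-z_{n}^{2})^{1/2}$.

A bosonic bath couples to an operator linear in $S_{\pm}$, with
coefficients polynomial in $S_{z}$.
Up to an irrelevant phase its matrix elements are $L_{0}a_{n}$, where
$a_{n}=v(z_{n})\,l_{n}$ and $v\not\equiv0$ is a real polynomial.
The spectral density is $J(\omega)=\lambda\omega^{\kappa}$, with
$\kappa$ a positive odd integer.
The three models of Ref.~\cite{gpd} are {\em electron-hole\/} ($v=1$,
$\kappa=1$), {\em hybrid\/} ($v=1$, $\kappa=3$), and {\em phonon\/}
($v=z$, $\kappa=3$).
The rate function $W(\omega)=\lambda\omega^{\kappa}/(\e^{\omega/T}-1)$
takes the values
$W(\mp\omega_{n})=\lambda T\wa^{\kappa-1}w^{\pm}(z_{n})$, with
\begin{equation}
w^{\pm}(z)=(z+b)^{\kappa-1}\,u\,(\coth u\pm1).
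\end{equation}
Here $u=\sigma(z+b)/N$ and $\sigma=DN^{2}/T$.
We write $w=(w^{+}+w^{-})/2\geq0$, so that $w^{\pm}=w\,[1+O(1/N)]$.

The dynamics is given by the Redfield equation of
Refs.~\cite{garanin,gpd} [Eqs.~(2) and (6) of the latter].
We perturb the Gibbs state with a rotating field
$B_{+}=B_{x}+\iu B_{y}\propto\e^{-\iu\Omega t}$.
To first order, the coherences $x_{n}=\varrho_{m,m+1}$ obey the closed
system
\begin{equation}
\label{eom}
\dot{x}_{n}=-\iu\omega_{n}x_{n}-2D\,(Kx)_{n}
+\iu(\sigma/N)B_{+}\,l_{n}k(z_{n}).
\end{equation}
The relaxation matrix is
\begin{align}
\label{K}
(Kx)_{n}=\frac{G}{2}\sum_{\pm}\Big[&
\big(a_{n}^{2}w_{n}^{\pm}+a_{n\pm1}^{2}w_{n\pm1}^{\pm}\big)x_{n}
\nonumber\\[-1ex]
&-a_{n}a_{n\pm1}\big(w_{n}^{\mp}+w_{n\pm1}^{\mp}\big)x_{n\pm1}\Big],
\end{align}
with $G=L_{0}^{2}\lambda T\wa^{\kappa-1}/D$ and
$a_{\pm N}=x_{\pm N}=0$.
In the driving term, $2\sigma k(z_{n})/N^{2}$ is the population of
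level $m+1$ minus that of level $m$.
Thus
\begin{equation}
k(z)=c_{N}\,\frac{z+b}{\cal Z}\,\e^{\sigma(z^{2}+2bz)}\,
\frac{\sinh u}{u},
\end{equation}
where ${\cal Z}=\int_{-1}^{1}\dd z\,\e^{\sigma(z^{2}+2bz)}$, and
$c_{N}=1+O(N^{-2})$ by the midpoint rule for the partition function.

We measure frequency by $y=(\Omega-B_{z})/2D$ or by $\zeta=y/N$, and
call $s=n-y$ the detuning of site $n$.
The periodic solution of Eq.~(\ref{eom}) gives for
$\chi=\langle S_{+}\rangle/B_{+}$
\begin{equation}
\label{chi}
\chi''=\tfrac12\chi_{0}\,\re\langle l,A^{-1}lk\rangle,
\qquad A=\iu s+K,
\end{equation}
with $\chi_{0}=N^{2}/T$ and the bilinear product
$\langle\xi,x\rangle=\sum_{n}\xi_{n}x_{n}$.
For the three models at $B_{z}=0$, the symmetry $n\to-n$ makes this also
the response to a linearly polarized field.


The {\em classical\/} absorption at vanishing damping is, for
$|\zeta|\leq1$,
\begin{equation}
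\label{gekht}
\ccl=\chi_{0}\frac{\pi}{2\cal Z}\,(\zeta+b)(1-\zeta^{2})\,
\e^{\sigma(\zeta^{2}+2b\zeta)},
\end{equation}
which at $b=0$ is Gekht's curve \cite{gekht}.
We ask (i)~what replaces it at finite $S$, and (ii)~exactly when it is
recovered.

To state the answers we fix $v$, $\kappa$, and $b$, keep $\sigma$
bounded, and leave $G>0$ free.
The symbols $\lesssim$, $\asymp$, and $O$ denote bounds with constants
independent of $S$, $G$, and $\Omega$.
The coupling enters through
\begin{equation}
\gamma(z)=v^{2}(z)\,(z+b)^{\kappa-1}(1-z^{2})
\end{equation}
and the two numbers
\begin{equation}
g=G\gamma(\zeta),\qquad\alpha=G/N^{3}.
\end{equation}
To leading order, $g$ is the mean of the up and down rates of the
resonant transition, divided by the line spacing $2D$.
The variable $z$ diffuses with coefficient $\alpha\wa\gamma(z)$, so
$\alpha$ plays the role of the Landau--Lifshitz damping.
The scaling of Ref.~\cite{gpd} is $G\propto S$, that is,
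$\alpha\propto S^{-2}$.

For $|\zeta|<1$, let $z_{*}$ be the zero of $(z+b)\gamma(z)$ in $[-1,1]$
closest to $\zeta$, and set
\begin{equation}
d=|\zeta-z_{*}|,\qquad\epsilon=(1+g)^{1/3}/Nd .
\end{equation}
The first answer is the following {\em crossover law}.
There is an $\epsilon_{0}>0$ such that, whenever
$\epsilon,\alpha\leq\epsilon_{0}$, the matrix $A$ is invertible and
\begin{gather}
\label{law}
\chi''=\ccl\,P\,[1+O(\epsilon)]
+\chi_{0}\,O\big(\alpha\ln\alpha^{-1}\big),
\\
\label{P}
P=\frac{\sinh4\pi g}{\cosh4\pi g-\cos2\pi(y-N)} .
\end{gather}
The Poisson kernel $P$ equals $\coth2\pi g$ on the quantum lines and
$\tanh2\pi g$ midway between them.
We prove Eq.~(\ref{law}) by solving a chain with frozen coefficients,
bounding $A^{-1}$, and then estimating the error made in freezing.


Near resonance $K$ resembles $-g\nabla^{2}$, with $\nabla^{2}$ the second
difference in $n$.
The frozen problem
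\begin{equation}
\label{frozen}
\iu s\,\phi-g\nabla^{2}\phi=1
\end{equation}
is a Wannier--Stark chain \cite{ws} with imaginary hopping.
One integration by parts verifies its Fourier solution
\begin{equation}
\label{phi}
\phi(s)=\int_{0}^{\infty}\!\dd\tau\,\e^{-\iu s\tau}E(\tau),
\quad E=\e^{-2g(\tau-\sin\tau)} .
\end{equation}
At short times $E\simeq\e^{-g\tau^{3}/3}$, the familiar decay by
diffusion in a field gradient \cite{torrey}.

Define a width $\rho>0$ by $\rho(1+\rho)^{2}=g$, and put
$V_{n}=\rho+|s|$.
Let $U_{n}=V_{n}^{-2}$, except when $g<1$ and $|s|<4$, where
$U_{n}=1/V_{\min}$ with $V_{\min}=\min_{n}V_{n}$.
Then, on the whole lattice $n\in N+\mathbb{Z}$,
\begin{equation}
\label{phibounds}
|\phi|\lesssim1/V,\quad|\nabla\phi|\lesssim U,\quad
|\nabla^{2}\phi|\lesssim U/V,
\end{equation}
where $|\nabla\phi|=\max_{\pm}|\phi(s\pm1)-\phi(s)|$.
Indeed, $\tau-\sin\tau\gtrsim\min(\tau,\tau^{3})$ gives
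$E\lesssim\e^{-c\rho\tau}$ for some $c>0$, so $|\phi|\lesssim1/\rho$.
Also $|\phi|\leq2/|s|$, since $E$ decreases.
This proves the first bound.
For $g\geq1$, differentiation gives
$|E^{(j)}|\lesssim\rho^{j}\e^{-c\rho\tau/2}$ for $j\leq3$.
A difference of order $j=1,2$ multiplies $E$ by a trigonometric
polynomial with a $j$-fold zero at $\tau=0$.
The integral is then $O(\rho^{-j-1})$ as it stands, and $O(|s|^{-j-1})$
after $j+1$ integrations by parts.
For $g<1$, insert $|\phi|\leq2/|s|$ in Eq.~(\ref{frozen}) and iterate.
This gives $\phi=1/\iu s+O(|s|^{-3})$ for $|s|\geq3$, which settles
$|s|\geq4$.
At the remaining sites the first bound implies the other two.

The function $2\,\re\phi$ is the Fourier transform of $E(|\tau|)$, and
$E(2\pi j)=\e^{-4\pi gj}$.
The imaginary part of Eq.~(\ref{frozen}) yields
\begin{equation}
\label{rephi}
|s\,\re\phi|\lesssim gU/V .
\end{equation}
Both functions therefore decay fast enough for Poisson summation, which
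gives
\begin{equation}
\label{poisson}
\sum_{n\in N+\mathbb{Z}}\!\re\phi
=\pi\sum_{j\in\mathbb{Z}}\e^{-4\pi g|j|+2\pi\iu j(y-N)}=\pi P .
\end{equation}
Independent Lorentzians of half-width $2g$ would produce the same
kernel, but for $g\gtrsim N$ they would also smear the
envelope~(\ref{gekht}).
The off-diagonal terms of $K$ reduce the width to $\rho\simeq g^{1/3}$
while leaving the ripple unchanged.


Next we bound $A^{-1}$, without assuming any positivity of $K$.
On a bond $(n,n+1)$, let unprimed and primed symbols refer to the two
ends, and a bar to their mean.
Summing over all bonds, including those ending at $\pm N$,
Eq.~(\ref{K}) becomes
\begin{align}
\label{bond}
\langle\xi,Kx\rangle=\frac{G}{2}\sum\big[&
(a\xi'-a'\xi)(w^{-}ax'-w'^{+}a'x)
\nonumber\\[-0.5ex]
{}+{}&(a'\xi'-a\xi)(w'^{-}a'x'-w^{+}ax)\big].
\end{align}
Replacing the four rates by $\bar{w}$ produces the form
\begin{equation}
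\En(\xi,x)=G\sum\bar{w}\big[\bar{a}^{2}(\xi'-\xi)(x'-x)
+(a'-a)^{2}\bar{\xi}\bar{x}\big],
\end{equation}
with $\En_{x}\equiv\En(x^{*},x)\geq0$.
Replacing only $w^{\pm}$ by $w$ produces $\En$ plus
$\frac{G}{4}\sum(a'^{2}-a^{2})(w'-w)(\xi x+\xi'x')$.
The rest contains $w^{\pm}-w=O(w/N)$, and is bounded by applying the
Cauchy--Schwarz inequality to Eq.~(\ref{bond}).
Hence
\begin{equation}
\label{garding}
|\langle\xi,Kx\rangle-\En(\xi,x)|^{2}\lesssim
\En_{\xi}\Df_{x}+\Df_{\xi}\En_{x}+\Df_{\xi}\Df_{x},
\end{equation}
where $\Df_{x}=\sum\delta\,(|x|^{2}+|x'|^{2})$ and
\begin{equation}
\label{delta}
\delta=G\,|(a'^{2}-a^{2})(w'-w)|+G\bar{w}\,(a^{2}+a'^{2})/N^{2}.
\end{equation}

For the moment let $\rho>0$ be arbitrary, with $V=\rho+|s|$, and define
$\|x\|^{2}=\sum V|x|^{2}$ and $\|x\|_{*}^{2}=\sum|x|^{2}/V$.
Suppose that three conditions hold.

(a) On bonds meeting $[y-\rho,y+\rho]$ one has
$G\bar{w}(a^{2}+a'^{2})\lesssim\rho(1+\rho)^{2}$.

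(b) The sites with $|s|\leq\rho$ are covered by at most two strings of
consecutive sites, each labeled $j=0,\dots,2j_{0}$ with $j_{0}\geq1$.
In each string $|s|>\rho$ for $j\geq j_{0}$, and
$G\bar{w}\bar{a}^{2}\gtrsim\rho(j+1)^{2}$ on the bond $(j,j+1)$.

(c) At both ends of every bond $\delta\leq\theta V$, with $\theta$
sufficiently small in terms of the other constants.

\noindent
We claim that then
\begin{equation}
\label{stability}
\|x\|\lesssim\|Ax\|_{*}\qquad\text{for all }x .
\end{equation}

The proof uses a truncated sign function, a device from resolvent
estimates for shear flows \cite{czg}.
Take $\|x\|=1$ and $Y=\|Ax\|_{*}$, so that $\Df_{x}\lesssim\theta$.
The real part of $\langle x^{*},Ax\rangle$, with Eq.~(\ref{garding}),
gives $\En_{x}\lesssim Y+\theta$.
Now put $\xi=Mx^{*}$, with $M=s/\max(\rho,|s|)$.
The increment $M'-M$ is $O(1/(1+\rho))$, and it vanishes outside the
bonds in (a).
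Thus $\En_{\xi}\lesssim\En_{x}+1$ and $\Df_{\xi}\lesssim\theta$.
The imaginary part of $\langle\xi,Ax\rangle$ then gives
\[
\sum_{|s|>\rho}|s||x|^{2}\lesssim
Y+(\En_{x}+1)^{1/2}(\En_{x}+\theta)^{1/2}.
\]
For the other sites we use the Hardy--Copson inequality \cite{hlp},
\[
\sum_{0\leq j<i}|x_{j}-x_{i}|^{2}\leq
4\sum_{0\leq j<i}(j+1)^{2}|x_{j+1}-x_{j}|^{2}.
\]
Applying it on each string and averaging over $j_{0}\leq i<2j_{0}$, we
get from (b)
\[
\rho\sum_{|s|\leq\rho}|x|^{2}\lesssim
\En_{x}+\sum_{|s|>\rho}|s||x|^{2}.
\]
Together these bounds imply $1\lesssim(Y+\theta)+(Y+\theta)^{1/2}$.
For small $\theta$ this forces $Y\gtrsim1$, which is
Eq.~(\ref{stability}).
Note that $K$ entered only through Eq.~(\ref{garding}).


We return to $\rho(1+\rho)^{2}=g$ and check the conditions.
Put $f=(1-z^{2})k$, and let $p$, $q$, and $\nu$ be the orders to which
$\gamma$, $k$, and $f$ vanish at $z_{*}$.
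Then $g\asymp Gd^{p}$ and $|f(\zeta)|\asymp d^{\nu}$.
Introduce the site-dependent scales
\begin{equation}
\label{scales}
R=Nd+|s|,\qquad t=R/N,\qquad\gh=Gt^{p}.
\end{equation}
They satisfy $|z_{n}-z_{*}|\lesssim t$ and $1/N\leq t\lesssim1$.
Consequently, a smooth factor with a $j$-fold zero at $z_{*}$ has $i$th
derivative $O(t^{j-i})$ on $[z_{n-1},z_{n+1}]$.
In particular $\delta\lesssim\gh/R^{2}$.
Since $1+\rho\asymp\epsilon Nd$, we also have $V\lesssim R$ and
\begin{equation}
\label{zones}
\begin{aligned}
\gh/R^{2}&\asymp g/(Nd)^{2}\asymp\epsilon^{2}\rho,
&|s|&\leq Nd,\\
\gh/R^{3}&=\alpha t^{p-3}\lesssim\alpha+\epsilon^{3},
&|s|&>Nd.
\end{aligned}
\end{equation}
The second line uses
$\alpha d^{p-3}\asymp g/(Nd)^{3}\leq\epsilon^{3}$.
In that zone $V\asymp R$, so (c) holds with
$\theta\lesssim\epsilon^{2}+\alpha$.
Within $O(1+\rho)$ sites of $y$, the functions $a$ and $w$ change by a
fraction $O(\epsilon)$.
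This gives (a).
It also gives (b), with one string that starts at the first site with
$s\geq-\rho$ and has $j_{0}=\lceil2\rho+2\rceil$.

We shall need Eq.~(\ref{stability}) for $\mu A\mu^{-1}$ as well, where
$\mu=t^{-q/2}$.
As $\ln(\mu'/\mu)=O(1/R)$, the conjugation adds to each bond the term
\[
G\bar{w}aa'\Big[(\xi x'-\xi'x)\ln\frac{\mu'}{\mu}
+O(R^{-2})\big(|\xi x'|+|\xi'x|\big)\Big].
\]
The identity $a(\xi x'-\xi'x)=\xi(ax'-a'x)-x(a\xi'-a'\xi)$ shows that
Eq.~(\ref{garding}) remains true with $\delta=\gh/R^{2}$.
Condition (c) was checked for this $\delta$, so the bound carries over.


It remains to estimate the error of freezing.
For $x=l\psi$ the square roots in Eq.~(\ref{K}) cancel:
\begin{gather*}
(Kl\psi)_{n}/l_{n}=c^{0}\psi_{n}-c^{+}\psi_{n+1}-c^{-}\psi_{n-1},
\\
c^{\pm}=\tfrac12G\,v_{n}v_{n\pm1}\,l_{n\pm1}^{2}
(w_{n}^{\mp}+w_{n\pm1}^{\mp}),
\end{gather*}
with $c^{0}=K_{nn}$.
The values $\psi_{\pm N}$ are immaterial, because $l_{\pm N}=0$.
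Taylor's formula gives $c^{\pm}=G\gamma(z_{n})+O(\gh/R)$.
In $c^{0}-c^{+}-c^{-}$, the terms with $w$ are even in the step
$z_{n+1}-z_{n}$ and cancel at zero step.
The terms with $w^{\pm}-w$ are odd in the step and carry an extra factor
$1/N$.
Both groups are $O(\gh/R^{2})$, so that
\begin{equation}
\label{strong}
\frac{Kl\psi}{l}=-G\gamma(z_{n})\nabla^{2}\psi
+O\Big(\frac{\gh|\nabla\psi|}{R}+\frac{\gh|\psi|}{R^{2}}\Big).
\end{equation}
The same holds for the transpose $K^{\rm T}$, which exchanges $w^{+}$
and $w^{-}$ in $c^{\pm}$.

Consider the residuals $r=lk-A\,lk\phi$ and
$\tilde{r}=l-A^{\rm T}l\phi$.
Use Eqs.~(\ref{frozen}), (\ref{phibounds}), and (\ref{strong}), together
with $|G\gamma(z_{n})-g|\lesssim\gh|s|/R$ and $|\phi|/R\lesssim U$.
They give
\begin{equation}
|r|\lesssim l\,t^{q}\eta,\qquad|\tilde{r}|\lesssim l\,\eta,
\qquad\eta=\gh U/R,
\end{equation}
and $\eta\lesssim1$ by Eq.~(\ref{zones}).
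We insert these bounds in the exact identity
\begin{equation}
\label{variational}
\langle l,A^{-1}lk\rangle=\sum_{n}f(z_{n})\phi
+\langle l\phi,r\rangle+\langle\tilde{r},A^{-1}r\rangle .
\end{equation}
Since $l^{2}t^{q}\lesssim t^{\nu}$, the second term is $O(X)$, where
\[
X=\sum_{n}t^{\nu}\eta/V .
\]
So is the third, which by Eq.~(\ref{stability}) is
$\lesssim\|\mu^{-1}\tilde{r}\|_{*}\|\mu r\|_{*}
\lesssim\sum t^{\nu}\eta^{2}/V$.
In the real part of the first term we replace $f(z_{n})$ by $f(\zeta)$.
Their difference is $O(t^{\nu}|s|/R)$, so by Eq.~(\ref{rephi}) this also
costs $O(X)$.
We then extend the sum to the infinite lattice and use
Eq.~(\ref{poisson}).
The added sites have $|s|\geq Nd$, and contribute at most of order
\begin{equation}
\label{tail}
d^{\nu}g/(Nd)^{3}\lesssim\epsilon\,d^{\nu}P,
\end{equation}
where we used $P\gtrsim\min(1,g)$.

Finally we evaluate $X$.
The sites $|s|\leq Nd$ give $\lesssim d^{\nu}(g/Nd)\sum U/V$.
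For $g\geq1$ the sum is $O(\rho^{-2})$ and $P\asymp1$.
For $g<1$ it is $O(V_{\min}^{-2})$ and $P\asymp g/V_{\min}^{2}$.
Either way this part is $O(\epsilon d^{\nu}P)$.
The other sites give $\lesssim\alpha\int_{d}^{4}t^{p+\nu-4}\dd t$.
This is $O(\alpha)$ if $p+\nu\geq4$, and is covered by Eq.~(\ref{tail})
if $p+\nu\leq2$.
If $p+\nu=3$ then $p\leq2$, because odd $p$ occurs only at
$z_{*}=\pm1$, where $\nu\geq1$.
In that case $\alpha d^{p-3}\lesssim1$ implies $d\gtrsim\alpha$, and the
contribution is $O(\alpha\ln\alpha^{-1})$.
As $\frac{\pi}{2}\chi_{0}f(\zeta)=\ccl[1+O(N^{-2})]$, the proof of
Eq.~(\ref{law}) is complete.


We now turn to question (ii).
Let $S\to\infty$ with $\alpha\to0$ at any rate, which is the
weak-damping regime to which Eq.~(\ref{gekht}) refers.
Take a closed interval of $\zeta$ inside the band, free of zeros of
$(z+b)\gamma$.
There $\epsilon\lesssim N^{-1}+\alpha^{1/3}$ and $g\asymp G$.
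Moreover
\begin{equation}
\label{Pminus1}
|P-1|\leq\coth2\pi g-1\leq1/(2\pi g),
\end{equation}
and the first bound is attained on every line.
Therefore {\em $(\chi''-\ccl)/\chi_{0}$ tends to zero uniformly on the
interval if and only if $\alpha S^{3}\to\infty$}.
This threshold is the same for all couplings.
It lies a factor $S$ below the damping used in Ref.~\cite{gpd}, and it
corresponds to $\hbar^{3}$, far below the worst-case scale $\hbar^{4/3}$
of Ref.~\cite{hrr}.

The structure of the coupling decides what happens over the whole band.
Set $B_{z}=0$ and let $v$ be a power of $z$.
Then $\gamma=z^{p_{0}}(1-z^{2})$, with
\begin{equation}
p_{0}=2\deg v+\kappa-1 .
\end{equation}
The electron-hole, hybrid, and phonon models have $p_{0}=0$, $2$, and
$4$.
We shall show that {\em $(\chi''-\ccl)/\chi_{0}$ tends to zero uniformly
on $|\Omega|\leq\wa$}
\begin{equation}
\label{thresholds}
\begin{array}{ll}
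\text{if and only if }\alpha S^{3}\to\infty,&\text{for }p_{0}=0,\\[0.5ex]
\text{if and only if }\alpha S^{2}\to\infty,&\text{for }p_{0}=2,\\[0.5ex]
\text{never},&\text{for }p_{0}\geq4.
\end{array}
\end{equation}

Consider necessity first.
For $p_{0}=0$ it has just been proved.
Otherwise take a line $y=n$ with $n_{0}\leq n<n_{0}+1$, where $n_{0}$ is
large but fixed.
There $g\asymp\alpha N^{3-p_{0}}$.
This tends to zero for $p_{0}\geq4$, and also for $p_{0}=2$ along any
subsequence with $\alpha S^{2}$ bounded.
Then $\epsilon\simeq1/n$ is small, and Eq.~(\ref{law}) gives the peak
height
\begin{equation}
\label{height}
\chi''/\chi_{0}\asymp1/(Ng)\asymp S^{p_{0}-4}/\alpha,
\end{equation}
with constants depending on $n_{0}$.
This stays away from zero, whereas $\ccl/\chi_{0}=O(1/S)$ at that
frequency.

For sufficiency, fix $0<\epsilon_{1}\leq\epsilon_{0}$.
Where $\epsilon\leq\epsilon_{1}$ we have $|\zeta|\geq1/N$, and
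Eq.~(\ref{Pminus1}) gives
$|\ccl(P-1)|/\chi_{0}\lesssim|\zeta|^{1-p_{0}}/G$.
This is at most $1/G$ for $p_{0}=0$ and $N/G$ for $p_{0}=2$, and tends
to zero by hypothesis.
By Eq.~(\ref{law}), the scaled deviation at these frequencies is
$O(\epsilon_{1})+o(1)$.
Since $\epsilon_{1}$ is arbitrary, it suffices to treat the layers
$\epsilon>\epsilon_{1}$, with constants that may depend on
$\epsilon_{1}$.

These layers surround the barrier top ($z_{*}=0$, $p=p_{0}$, $q=1$) and
the band edges ($z_{*}=\pm1$, $p=1$, $q=0$).
In each of them we redefine $\rho$, and with it $V$, by
\[
\rho R_{*}^{2-p}=G/N^{p},\qquad R_{*}=1+\rho .
\]
The inequality $\epsilon>\epsilon_{1}$ implies $Nd\lesssim R_{*}$.
From $\alpha\to0$ we get $R_{*}/N\to0$, so $\ccl/\chi_{0}\to0$ in the
layer.
The conditions in (\ref{thresholds}) give $GN^{1-p}\to\infty$, and hence
$N\rho\to\infty$.
It follows that
\[
\Lambda\equiv\frac{R_{*}}{N}\sum_{n}\frac1V\lesssim
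\frac{R_{*}}{N}\Big(\frac1\rho+\ln\frac{N}{R_{*}}\Big)\to0 .
\]
In Eq.~(\ref{scales}) we now use $R=R_{*}+|s|=1+V$.
The derivative bounds and Eq.~(\ref{strong}) remain valid, and
$\gh\leq\rho R^{2}$.

Condition (a) holds because $G(R_{*}/N)^{p}=\rho R_{*}^{2}$.
For (b), let the strings start at the sites nearest to $Nz_{*}$ and run
away from it, with $j_{0}$ a large multiple of $R_{*}$.
Along them
$G\bar{w}\bar{a}^{2}\gtrsim G[(j+1)/N]^{p}\gtrsim\rho(j+1)^{2}$.
For (c) with $p\leq1$, Eq.~(\ref{delta}) gives
$\delta\lesssim G/N^{2}\lesssim\rho R_{*}/N$.
For $p=2$ we have $G/N^{2}=\rho$, and both $a^{2}$ and $w$ are even in
$z$.
Hence $\delta\lesssim\rho t^{2}\lesssim\rho(1+V)/N\leq VR_{*}/N$.
In all cases $\theta\lesssim R_{*}/N\to0$, and Eq.~(\ref{stability})
applies.

A Lorentzian $\phi=1/(\rho+\iu s)$ now serves as trial function.
Its residual is $r=\rho\,lk\phi-K\,lk\phi$.
By Eq.~(\ref{strong}) the last term is $O(lt^{q}\gh/R^{3})$, unless
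$\rho<1$ and $|s|<2$.
There it is $O(lt^{q})$, since $\gh\lesssim\rho$ and $|\phi|\leq1/\rho$.
Thus $|r|\lesssim l\,t^{q}R_{*}/R$ everywhere, and
\[
|\re\langle l,A^{-1}lk\rangle|\lesssim
\sum_{n}t\rho/V^{2}+\|l\|_{*}\|r\|_{*}.
\]
The sum is at most $\Lambda$, because $\rho/V\leq R_{*}/R$.
At the top $|r|\lesssim R_{*}/N$, so the product of norms is
$O(\Lambda)$.
At the edges $l^{2}\lesssim t$, so $\|r\|_{*}^{2}\lesssim\Lambda$ and
$\|l\|_{*}^{2}\lesssim1+\Lambda$.
Therefore $\chi''/\chi_{0}\to0$ uniformly in the layers, and
(\ref{thresholds}) is proved.


The law also locates the border of the peaked sector.
Let $p_{0}\geq2$ and $G\propto S^{\beta}$, with $0<\beta<2$, and define
\begin{equation}
\Omega_{*}=\wa\,(4\pi G)^{-1/p_{0}} .
\end{equation}
At fixed $\Omega/\Omega_{*}>0$ we have
$4\pi g\to(\Omega/\Omega_{*})^{p_{0}}$.
Both errors in Eq.~(\ref{law}) are relatively small there, since
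$Nd\gtrsim NG^{-1/2}$ and $\alpha/d\lesssim G^{3/2}/N^{3}$.
The contrast of the ripple over one line spacing thus obeys
\begin{equation}
\label{contrast}
\frac{\chi''_{\max}-\chi''_{\min}}{\chi''_{\max}+\chi''_{\min}}
\;\to\;\frac{1}{\cosh[(\Omega/\Omega_{*})^{p_{0}}]} .
\end{equation}

For $G\propto S$ these results account for the trends reported in
Ref.~\cite{gpd}.
With phonons the border recedes only as
$\Omega_{*}/\wa\propto S^{-1/4}$.
The number of lines below it increases as $S^{3/4}$, and the peaks in
Eq.~(\ref{height}) grow as $S^{2}$.
The hybrid model sits exactly at its threshold.
Its border recedes as $S^{-1/2}$, but peaks of finite scaled height
persist.
Only the electron-hole model converges uniformly.
Equation~(\ref{law}) also predicts an effect of a longitudinal field.
For $0<|b|<1$ the quartic zero of the phonon $\gamma$ splits into two
double zeros.
A second peaked window, of width $\propto\wa G^{-1/2}$, then opens at
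$\Omega=B_{z}$, where the classical absorption does not vanish.

In summary, the absorption of a large, weakly damped spin factorizes
into the classical line-shape and a Poisson kernel.
The strength of the coupling sets a common threshold,
$\alpha\sim S^{-3}$, for classical behavior inside the band.
Its structure enters through the zeros of $\gamma$, whose order fixes
whether the convergence can be uniform and at what damping.
These are statements about the master equation~(\ref{eom}); broadening
mechanisms absent from it, such as Raman processes, would limit the
narrowest peaks in a real magnet.
We have not treated damping that stays finite as $S\to\infty$, where the
appropriate comparison is with the full Fokker--Planck spectrum.

\end{document}
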